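\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Unique continuation and inverse source problems]
{Inverse source problems for a space-time fractional diffusion equation through a sharp unique continuation estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R30, 35R11, 35B60, 93B07}
\keywords{Inverse source problem, Fractional diffusion equation, Stable operator, Unique continuation, Observability inequality}

\begin{abstract}
We study a space-time fractional diffusion equation whose spatial part is an anisotropic stable operator of order $2\beta$, possibly perturbed in a rough way away from the observation set. For real analytic angular densities, we prove that the frequencies up to $N$ of a compactly supported function are recovered, at the cost $e^{CN}$, from the values of the function and of its image under the operator on an arbitrary open set. The exponent is optimal, and uniqueness itself can fail for smooth densities. For time order one and $\beta>1/2$, the estimate gives observability and null controllability from every open subset in higher dimensions, with bounded time-dependent potentials. Finally, for all orders, we show that a general source $f(x,t)$ is determined by a local observation with optimal logarithmic stability, and that a spatial source factor is recovered with Lipschitz stability once a final snapshot is added.
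\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

Diffusion equations that are fractional in both time and space model particles which may be trapped for long periods and may also make long jumps \cite{MK}. This paper is about finding the source in such an equation from measurements in a small region. We begin with some notation. For $\gamma>0$ put $g_\gamma(t)=t^{\gamma-1}/\Gamma(\gamma)$, and for $0<\alpha\le1$ put
\[
\partial_t^\alpha v=\frac{d}{dt}(g_{1-\alpha}*v),
\]
where $*$ is convolution on $(0,\infty)$ and $g_0*v=v$. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set. We consider
\begin{equation}\label{Eq}
\left\{\begin{aligned}
\partial_t^\alpha(u-u_0)+Lu+qu&=f&&\text{in }\Omega\times(0,T),\\
u&=0&&\text{in }(\R^n\setminus\Omega)\times(0,T),\\
u(\cdot,0)&=u_0&&\text{in }\Omega,
\end{aligned}\right.
\end{equation}
where $q\in L^\infty(\Omega\times(0,T))$ and
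\[
Lu(x,t)=\mathrm{p.v.}\int_{\R^n}[u(x,t)-u(y,t)]\,k(t,x,y)\,dy .
\]
The kernel $k\ge0$ is measurable and symmetric in $x,y$. The model case is $k(t,x,y)=K(x-y)$ with
\begin{equation}\label{Stable}
K(h)=\frac{a(h/|h|)}{|h|^{n+2\beta}},\qquad 0<\beta<1 .
\end{equation}
The operator with this kernel is called a stable operator and is denoted by $L_0$. A constant density $a$ gives a multiple of $(-\Delta)^\beta$.

The solution is observed in a nonempty open set $\omega\subset\Omega$. Our assumptions on the kernel are the following.
\begin{enumerate}
\item[(A1)] The density $a$ is even, nonnegative, not identically zero and real analytic on the unit sphere $\mathcal S^{n-1}$.
\item[(A2)] There is $\Lambda\ge1$ such that, for all $t$ and all $v\in H^\beta(\R^n)$ vanishing outside $\Omega$,
\[
\Lambda^{-1}\|v\|_{H^\beta}^2\le\frac12\iint(v(x)-v(y))^2k(t,x,y)\,dx\,dy\le\Lambda\|v\|_{H^\beta}^2 .
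\]
\item[(A3)] $k(t,x,y)=K(x-y)$ whenever $x\in\omega$.
\end{enumerate}
Conditions (A2) and (A3) hold in the model case. They still hold if $K(x-y)$ is multiplied, for $x,y\notin\omega$, by any symmetric measurable function of $(t,x,y)$ with values in $[1/2,1]$. The set $\Omega$ need not be regular or connected.

The early work on inverse problems for fractional diffusion concerned equations that are local in space. In 2009, Cheng, Nakagawa, Yamamoto and Yamazaki \cite{CNYY} determined the order and a coefficient in one dimension. In 2011, Sakamoto and Yamamoto \cite{SY} treated inverse source problems. In 2015, the survey of Jin and Rundell \cite{JR} drew attention to how little was known in the space-fractional case. In 2016, Jia, Peng and Yang \cite{JPY} proved a weak Harnack inequality and a strong maximum principle for \eqref{Eq}. For kernels of the form \eqref{Stable}, they deduced that $u$ at one point determines $\rho$ in a source $\rho(t)g(x)$ with known $g\ge0$. Stability for the temporal factor was studied in 2018 in \cite{LW} and in 2026 in \cite{Sharp}. Harnack inequalities were pursued further in \cite{DKSZ,RZ}.

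When the spatial profile of the source is unknown, the difference of two solutions has no sign, and unique continuation must take the place of the maximum principle. For the fractional Laplacian, $u=(-\Delta)^\beta u=0$ in an open set implies $u\equiv0$. This fact goes back to Riesz \cite{Riesz}, and it is the basis of the solution of the fractional Calder\'on problem by Ghosh, Salo and Uhlmann \cite{GSU}; see \cite{HL} for a recent development. R\"uland and Salo \cite{RS1,RS2} proved logarithmic stability estimates with an unspecified exponent. They used the extension of Caffarelli and Silvestre \cite{CS}, which is not available for a general density $a$. Beyond the fractional Laplacian, Liess \cite{Liess} proved qualitative results for powers of analytic elliptic differential operators, and particular classes of nonlocal operators are treated in \cite{GR,CGR}.

Lipschitz stability with an unknown initial state is tied to observability. For $\alpha=1$ and $L=(-\Delta)^\beta$ on an interval, Biccari and Hern\'andez-Santamar\'ia \cite{BH} showed that observability holds exactly when $\beta>1/2$. In higher dimensions, Biccari, Warma and Zuazua \cite{BWZ1,BWZ2} obtained it for observations at or near the boundary. The case of an arbitrary open set $\omega$ is left open there, and we know of no solution, even for $q=0$.

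The present paper supplies a unique continuation estimate for all stable operators with analytic density and applies it to these questions. The results are as follows.
\begin{itemize}
\item The frequencies $|\xi|\le N$ of a compactly supported function $u$ are controlled by $u$ and $L_0u$ on any open set, with the constant $e^{CN}$ and an exponentially small remainder (Theorem \ref{ThmUC}). The exponent is optimal, and analyticity cannot be weakened to any Gevrey class of order greater than one (Theorem \ref{ThmSharp}).
\item For $\alpha=1$ and $\beta>1/2$, equation \eqref{Eq} is observable and null controllable from every $\omega$ in every time $T$, at the cost
\[
\exp\Big(C\big(1+T^{-1/(2\beta-1)}+\|q\|_\infty^{1/(2\beta)}\big)\Big)
\]
(Theorem \ref{ThmObs}). The potential, and the kernel away from $\omega$, are only measurable in space and time.
\item For all $\alpha$ and $\beta$, an arbitrary source $f(x,t)$ vanishing in $\omega$ is determined by $u$ on $\omega\times(0,T)$, with optimal logarithmic stability (Theorem \ref{ThmSource}). With a final snapshot, a spatial factor is recovered with Lipschitz stability. For $\alpha=1$ and $\beta>1/2$, this holds even if the initial state is unknown (Theorem \ref{ThmLip}).
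\end{itemize}

The main estimate is proved without any extension. We multiply the symbol of $L_0$ by a polynomial of high degree so that, near one direction, the product is almost the symbol of a one-dimensional fractional derivative. On a thin cylinder this turns the data into high moments of a function of one variable, and polynomial approximation then carries smallness beyond the cylinder. Sweeping out a region by such steps goes back to Holmgren and John \cite{John}. The idea of propagating only low frequencies, so that iteration preserves the exponent, is taken from the work of Laurent and L\'eautaud \cite{LL} on differential operators. The time stepping in Section \ref{SecObs} is a form of the Lebeau--Robbiano method \cite{LR,Miller}, and the proof of Theorem \ref{ThmLip}(2) follows the scheme of \cite{BK,IY}.

The rest of the paper is arranged as follows. Section \ref{SecPre} collects notation, properties of the symbol and the notion of weak solution. Section \ref{SecUC} proves the unique continuation estimate in four steps. Section \ref{SecObs} derives the observability inequalities. Section \ref{SecInv} treats the inverse source problems and the sharpness of the results. Two one-dimensional lemmas are proved in the Appendix.

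\section{Preliminaries}\label{SecPre}

\subsection{Notation and function spaces}
The following conventions are used throughout.
\begin{itemize}
\item $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2(\R^n)$, and $\|\cdot\|_E$ is the norm of $L^2(E)$ for $E\subset\R^n$.
\item $B_r$ is the ball of radius $r$ about the origin, $\Omega_T=\Omega\times(0,T)$ and $\omega_T=\omega\times(0,T)$.
\item $\star$ is convolution in space, $b(D)$ is the Fourier multiplier with symbol $b$, and $\Pi_N$ is the multiplier whose symbol is the indicator of $\{|\xi|\le N\}$.
\item $\phi_\lambda(t)=(\lambda/\pi)^{1/2}e^{-\lambda t^2}$, and $G_\lambda$ is convolution with $\phi_\lambda(x_1)\cdots\phi_\lambda(x_n)$.
\item $C$ and $c$ are positive constants whose values may change.
\end{itemize}
The symbol of $G_\lambda$ is $e^{-|\xi|^2/(4\lambda)}$. Hence $G_\lambda$ is a contraction on $L^2$ which commutes with $L_0$, and
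\begin{equation}\label{Semigroup}
G_\lambda G_{\lambda'}=G_{\lambda''},\qquad 1/\lambda''=1/\lambda+1/\lambda'.
\end{equation}

Let $L^2_e(\Omega)$ and $V$ be the subspaces of $L^2(\R^n)$ and $H^\beta(\R^n)$ formed by the functions that vanish outside $\Omega$. Let $V'$ be the dual of $V$. The size of the data of $u\in L^2(\R^n)$ on $\omega$ is measured by
\[
\cD(u)=\|u\|_\omega+\sup\big\{|\langle L_0u,\varphi\rangle|:\ \varphi\in C_c^\infty(\omega),\ \|\varphi\|_{H^2}\le1\big\}.
\]

\subsection{The symbol of the stable operator}
We have $L_0=A(D)$, where
\[
A(\xi)=\int_{\R^n}(1-\cos\xi\cdot h)K(h)\,dh=c_\beta\int_{\mathcal S^{n-1}}|\xi\cdot\theta|^{2\beta}a(\theta)\,d\theta,\qquad c_\beta>0.
\]
The function $A$ is even and homogeneous of degree $2\beta$. Under (A1) it is positive for $\xi\ne0$. For a rotation $O$,
\[
A(Oe_1)=c_\beta\int_{\mathcal S^{n-1}}|\theta_1|^{2\beta}a(O\theta)\,d\theta ,
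\]
and the right side is real analytic in $O\in SO(n)$. Therefore $A$ is real analytic on $\R^n\setminus\{0\}$.

\subsection{Weak solutions}
Put
\[
\cE_t(v,\varphi)=\frac12\iint(v(x)-v(y))(\varphi(x)-\varphi(y))k(t,x,y)\,dx\,dy ,
\]
and regard $L$ at time $t$ as the operator $V\to V'$ defined by this form. If $\varphi\in C_c^\infty(\omega)$, the integrand vanishes unless $x$ or $y$ lies in $\omega$. So (A3) and symmetry give
\begin{equation}\label{OnOmega}
\cE_t(v,\varphi)=\langle L_0v,\varphi\rangle,\qquad v\in V,\ \varphi\in C_c^\infty(\omega).
\end{equation}

A weak solution of \eqref{Eq} is a function $u\in L^2(0,T;V)$ such that $g_{1-\alpha}*(u-u_0)$ belongs to $H^1(0,T;V')$ and vanishes at $t=0$, and the equation holds in $V'$ for almost every $t$. Under (A2), for every $u_0\in L^2_e(\Omega)$ and $f\in L^2(\Omega_T)$ there is exactly one weak solution, and
\begin{equation}\label{Apriori}
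\|u\|_{L^2(0,T;V)}\le C\big(\|u_0\|+\|f\|_{L^2(\Omega_T)}\big).
\end{equation}
This is \cite[Theorem 3.1]{Zacher} for $\alpha<1$ and the theorem of Lions \cite{LM} for $\alpha=1$. In the latter case $u\in C([0,T];L^2_e(\Omega))$ and the usual energy identity holds.

\section{A unique continuation estimate}\label{SecUC}

Only $L_0$ appears in this section, and $\omega$ may be any nonempty open subset of $\R^n$.

\begin{theorem}\label{ThmUC}
Let $0<\beta<1$ and assume {\rm(A1)}.
\begin{enumerate}
\item If $u\in L^2(\R^n)$ and $u=L_0u=0$ in $\omega$, then $u=0$.
\item There is $C=C(n,\beta,a,\Omega,\omega)$ such that, for all $u\in L^2_e(\Omega)$ and $N\ge1$,
\begin{equation}\label{UC}
\|\Pi_Nu\|\le e^{CN}\cD(u)+e^{-N}\|u\| .
\end{equation}
\end{enumerate}
\end{theorem}

Since $\|u-\Pi_Nu\|\le N^{-\beta}\|u\|_V$, estimate \eqref{UC} implies
\begin{equation}\label{UCV}
\|u\|\le e^{CN}\cD(u)+CN^{-\beta}\|u\|_V,\qquad u\in V,\ N\ge1 .
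\end{equation}

\begin{remark}
Part (1) is close in spirit to \cite{Liess} and may also be accessible by the microlocal methods used there. The main point is part (2). In Section \ref{SecObs} the growth $e^{CN}$ has to compete with the dissipation rate $N^{2\beta}$, so an unspecified power of $N$ in the exponent would be of no use.
\end{remark}

The proof has four steps. The functions $u$ and $L_0u$ play symmetric roles in it. Accordingly, $b$ stands for either $A$ or $1/A$, and $\sigma=\pm2\beta$ is its degree of homogeneity.

\subsection{An estimate for the symbol}

\begin{lemma}\label{LemSymbol}
There is $C_1\ge1$, depending only on $A$, with the following property. Take any orthonormal coordinates $\xi=(\xi_1,\xi')$ and any even integer $M\ge4$. Then there is a homogeneous polynomial $P_M$ of degree $M$ such that the absolute values of its coefficients sum to at most $C_1^M$, and
\begin{equation}\label{Symbol}
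|\xi_1|^{M+\sigma}=b(\xi)P_M(\xi)+R_M(\xi),\qquad |R_M(\xi)|\le C_1^M|\xi'|^M|\xi|^\sigma .
\end{equation}
\end{lemma}

\begin{proof}
By analyticity of $1/b$ and compactness of the orthogonal group, there is $C_0\ge1$, independent of the coordinates, such that
\[
\frac1{b(1,\zeta)}=\sum_\gamma b_\gamma\zeta^\gamma\quad\text{for }|\zeta|\le\frac1{2C_0},\qquad \sum_{|\gamma|=j}|b_\gamma|\le C_0^{j+1}.
\]
Put $P_M(\xi)=\sum_{|\gamma|\le M}b_\gamma\,\xi_1^{M-|\gamma|}(\xi')^\gamma$. The bound on its coefficients is clear.

Suppose $|\xi'|\le|\xi_1|/(2C_0)$ and let $\zeta=\xi'/\xi_1$. Since $b$ is even, $b(\xi)=|\xi_1|^\sigma b(1,\zeta)$. Hence
\[
|R_M(\xi)|=b(\xi)|\xi_1|^M\Big|\sum_{|\gamma|>M}b_\gamma\zeta^\gamma\Big|\le C_0^{M+1}b(\xi)|\xi'|^M .
\]
For all other $\xi$ we have $|\xi|\le(2C_0+1)|\xi'|$, and it suffices to use the trivial bound $|R_M(\xi)|\le C^M|\xi|^{M+\sigma}$.
\end{proof}

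\subsection{An estimate for high moments}

\begin{lemma}\label{LemMoments}
Let $0<\eps<1$. There are $\kappa\ge1$ and $r_0\ge2$, depending only on $A$ and $\eps$, such that the following holds. Let $r\ge r_0$ and $\mu\ge\max\{2\kappa,r^2\}$, and put
\[
\varrho=r^2+8,\qquad \nu=\mu/r^2,\qquad m=\lfloor\mu/\kappa\rfloor .
\]
Let $u,w\in L^2(\R^n)$ satisfy $\hat w=b\hat u$ and
\begin{equation}\label{Small}
\|u\|+\|w\|\le1,\qquad \|u\|_{B_\varrho}+\|w\|_{B_\varrho}\le e^{-\mu}.
\end{equation}
In any orthonormal coordinates define
\[
\Phi(x)=\phi_\mu(x_1)\phi_\nu(x_2)\cdots\phi_\nu(x_n),\quad z_t=(\varrho-2+t)e_1,\quad F(t)=(\Phi\star u)(z_t).
\]
Then
\begin{equation}\label{Fbounds}
\|F\|_{L^2(\R)}\le C\mu^n,\qquad \sup_{-4\le t\le1}|F(t)|\le C\mu^n\eps^m,
\end{equation}
and, for every even $M\in[2m,202m]$,
\begin{equation}\label{Moments}
\Big|\int_1^\infty\big(F(t)+F(-t)\big)t^{-1-\sigma-M}\,dt\Big|\le C\mu^{n+4}\eps^m .
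\end{equation}
Here $C$ depends only on $A$.
\end{lemma}

\begin{proof}
Note that $m\ge2$, $\kappa m\le\mu\le2\kappa m$ and $1\le\nu\le\mu$. The first bound in \eqref{Fbounds} follows from the Cauchy--Schwarz inequality in $x'$ and Young's inequality in $x_1$. The same argument shows that $F$ belongs to every $H^j(\R)$.

We first bound derivatives inside the ball. For real $t$ and complex $z$ we have $\operatorname{Re}(t+z)^2\ge t^2/2-|z|^2$. Cauchy's estimate on the polydisc of radius $\kappa^{-1/2}$ therefore gives
\[
|\partial^\gamma\Phi(x)|\le\gamma!\,\kappa^{|\gamma|/2}\mu^{n/2}e^{2nm}e^{-(\mu x_1^2+\nu|x'|^2)/2}.
\]
Let $-4\le t\le1$. Since $(\varrho-\frac12)^2+r^2<\varrho^2$, the cylinder $\{|x_1|\le\frac12,\ |x'|\le r\}$ translated by $z_t$ lies in $B_\varrho$. Thus $\mu x_1^2+\nu|x'|^2\ge\mu/4$ whenever $x=z_t-y$ with $y\notin B_\varrho$. Split the convolution into the parts over $B_\varrho$ and over its complement, and use \eqref{Small}. For $v\in\{u,w\}$ we obtain
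\[
|\partial^\gamma(\Phi\star v)(z_t)|\le C\gamma!\,\kappa^{|\gamma|/2}\mu^{n/2}e^{2nm}e^{-\mu/16}.
\]
Fix $\kappa$ so large that $C_1^{202}\kappa^{103}e^{2n-\kappa/16}\le\eps$. Then
\begin{equation}\label{Derivatives}
|\partial^\gamma(\Phi\star v)(z_t)|\le C\mu^{n/2}\gamma!\,C_1^{-202m}\eps^m,\qquad |\gamma|\le205m,\quad -4\le t\le1 .
\end{equation}
The case $\gamma=0$ is the second bound in \eqref{Fbounds}.

Now let $M\in[2m,202m]$ be even. By \eqref{Symbol} and $\hat w=b\hat u$,
\begin{equation}\label{Split}
|D|^{M+\sigma}F(0)=P_M(D)(\Phi\star w)(z_0)+R_M(D)(\Phi\star u)(z_0).
\end{equation}
By \eqref{Derivatives}, the first term on the right is at most $C\mu^{n/2}M!\,\eps^m$ in absolute value. The second is at most $C\|R_M\hat\Phi\|$, where $\hat\Phi(\xi)=e^{-\xi_1^2/(4\mu)-|\xi'|^2/(4\nu)}$. We have
\[
|R_M(\xi)|\le C_1^M|\xi'|^{M-2}|\xi|^{2+\sigma},\qquad |\xi'|^{M-2}e^{-|\xi'|^2/(8\nu)}\le(4\nu M)^{M/2}.
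\]
Since $\nu\le\kappa M/r^2$ and $M^M\le e^MM!$, it follows that
\[
\|R_M\hat\Phi\|\le C_1^M(4\nu M)^{M/2}\big\||\xi|^{2+\sigma}e^{-|\xi|^2/(8\mu)}\big\|\le C\mu^{n+2}\Big(\frac{2eC_1\sqrt\kappa}{r}\Big)^MM! .
\]
Choose $r_0=2eC_1\sqrt\kappa/\eps$. Then \eqref{Split} gives
\[
\big||D|^{M+\sigma}F(0)\big|\le C\mu^{n+2}M!\,\eps^m .
\]
Insert this bound and \eqref{Derivatives} into Lemma \ref{LemFP} of the Appendix. Since $M+3\le205m\le205\mu$, the result is \eqref{Moments}.
\end{proof}

\subsection{An estimate on a larger ball}

\begin{lemma}\label{LemStep}
There are $r\ge2$ and $C$, depending only on $A$, such that the following holds with $\varrho=r^2+8$. If $u$ and $w=L_0u$ belong to $L^2(\R^n)$ and satisfy \eqref{Small} for some $\mu\ge1$, then
\[
\|G_\nu u\|_{B_{\varrho+1}}+\|G_\nu w\|_{B_{\varrho+1}}\le Ce^{-\nu/4},\qquad \nu=\mu/r^2 .
\]
\end{lemma}

\begin{proof}
Let $c_*$ and $C_*$ be the constants of Lemma \ref{LemPoly} in the Appendix. Apply Lemma \ref{LemMoments} with $\eps=1/(eC_*)$, and fix $r\ge r_0$ with $r^2\ge4\kappa/c_*$. We may assume $\mu\ge\max\{2\kappa,r^2\}$, because the claim is trivial for bounded $\mu$. It suffices to estimate $G_\nu u$. The estimate for $G_\nu w$ follows by exchanging $u$ and $w$ and taking $b=1/A$.

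For $|x|\le\varrho-1$, splitting the convolution at $\partial B_\varrho$ gives
\[
|G_\nu u(x)|\le C\nu^{n/2}\big(e^{-\mu}+e^{-\nu/2}\big).
\]
Let $\varrho-1\le|x|\le\varrho+1$. Choose coordinates in which $x=z_{t_0}$ with $1\le t_0\le3$. Define $\lambda$ by $1/\lambda=1/\nu-1/\mu$. Then
\[
1\le\nu\le\lambda\le2\nu\le4\kappa m/r^2\le c_*m\le m .
\]
Since $\phi_\lambda\star\phi_\mu=\phi_\nu$, we have $G_\nu u(x)=(\lambda/\pi)^{1/2}\int_\R F\psi\,dt$ with $\psi(t)=e^{-\lambda(t-t_0)^2}$. Write
\[
\int_\R F\psi\,dt=\int_1^\infty\big(F(t)+F(-t)\big)\psi(t)\,dt+\int_{-\infty}^1F(t)\psi(t)\,dt-\int_{-\infty}^{-1}F(t)\psi(-t)\,dt .
\]

By Lemma \ref{LemPoly}, $\psi$ is within $Ce^{-\lambda}$ in $L^2(1,\infty)$ of a linear combination of the functions $t^{-1-\sigma-M}$ with even $M\in[2m,202m]$. The absolute values of the coefficients sum to at most $C_*^m$. By \eqref{Fbounds} and \eqref{Moments}, the first integral on the right is therefore bounded by
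\[
C\mu^{n+4}(C_*\eps)^m+C\mu^ne^{-\lambda}\le C\mu^{n+4}e^{-\nu}.
\]
In the other two integrals, $|F|\le C\mu^n\eps^m$ on $[-4,1]$, while $\psi(t)$ and $\psi(-t)$ have norm at most $Ce^{-\lambda}$ in $L^2(-\infty,-4)$. These integrals are thus bounded by $C\mu^ne^{-\nu}$. Hence $|G_\nu u(x)|\le C\mu^{n+5}e^{-\nu}$. Since $\mu=r^2\nu$, the powers of $\mu$ are absorbed by the exponentials.
\end{proof}

\subsection{Proof of the unique continuation estimate}

After a translation we may assume that $B_{2R_0}\subset\omega$ for some $R_0>0$. We claim that for each $R>0$ there are $c_1,c_2,\mu_0>0$ such that, for $\mu\ge\mu_0$ and $u\in L^2(\R^n)$,
\begin{equation}\label{Claim}
\|u\|\le1,\quad\cD(u)\le e^{-\mu}\qquad\Longrightarrow\qquad\|G_{c_1\mu}u\|_{B_R}\le e^{-c_2\mu}.
\end{equation}

First we regularize. Put $u_1=G_\mu u$ and $w_1=L_0u_1=G_\mu L_0u$. Then $\|u_1\|+\|w_1\|\le C\mu$. Let $\chi\in C_c^\infty(B_{2R_0})$ equal $1$ on $B_{3R_0/2}$, and let $\Phi_x$ be the kernel of $G_\mu$ centered at $x\in B_{R_0}$. We have
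\[
\|\chi\Phi_x\|_{H^2}\le C\mu^{n+2},\qquad\|(1-\chi)\Phi_x\|_{H^2}\le Ce^{-c\mu},\qquad\|L_0u\|_{H^{-2}}\le C .
\]
Therefore $|u_1|+|w_1|\le Ce^{-c\mu}$ in $B_{R_0}$.

Next we iterate. Since $L_0$ is homogeneous, a dilation turns Lemma \ref{LemStep} into the following statement. For every $R'>0$ there are $c,c'>0$ such that, for all large $\mu$, the bounds
\[
\|v\|+\|L_0v\|\le1,\qquad\|v\|_{B_{R'}}+\|L_0v\|_{B_{R'}}\le e^{-\mu}
\]
imply the same bounds with $v$, $R'$, $\mu$ replaced by $G_{c\mu}v$, $(1+1/\varrho)R'$, $c'\mu$. Start from $v=u_1/(C\mu)$ and $R'=R_0$. After finitely many steps the radius exceeds $R$. At each step the parameter is a fixed multiple of the original $\mu$. So by \eqref{Semigroup} the accumulated smoothing is $G_{c_1\mu}$ with a fixed $c_1$. This proves \eqref{Claim}.

If $\cD(u)=0$, let $\mu\to\infty$ in \eqref{Claim}. We get $u=0$ in $B_R$ for every $R$, which is part (1).

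For part (2), take $R$ with $\Omega\subset B_{R-1}$, and let $u\in L_e^2(\Omega)$ with $\|u\|=1$. The norm of $G_{c_1\mu}u$ outside $B_R$ is at most $Ce^{-c\mu}$. Hence, after increasing $\mu_0$, the condition $\cD(u)\le e^{-\mu}$ implies $\|G_{c_1\mu}u\|\le e^{-c_3\mu}$ with some $c_3>0$. In that case
\[
\|\Pi_Nu\|\le\exp\Big(\frac{N^2}{4c_1\mu}-c_3\mu\Big).
\]
Take $\mu=C_2N$, with $C_2\ge\mu_0$ so large that the right side is at most $e^{-N}$. If instead $\cD(u)>e^{-C_2N}$, then $\|\Pi_Nu\|\le1\le e^{C_2N}\cD(u)$. In both cases \eqref{UC} holds. \qed

\section{Observability inequalities}\label{SecObs}

In this section $\alpha=1$, assumptions (A1)--(A3) hold, and $Q=\|q\|_\infty$. The constants depend only on $n,\beta,a,\Lambda,\Omega,\omega$. We first show that, on a short time interval, a solution either loses a fixed fraction of its norm or is visible in $\omega$.

\begin{lemma}\label{LemOneStep}
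Let $\eta=1/(32\Lambda^2)$ and let $u$ be a weak solution of \eqref{Eq}. If $I=(s,s+h)\subset(0,T)$ and $2(1+Q)h\le\eta$, then
\begin{multline}\label{OneStep}
\|u(s+h)\|^2\le(1-\eta)\|u(s)\|^2+Ch\int_I\|f\|_\Omega^2\,dt\\
+e^{Ch^{-1/(2\beta)}}\int_I\big(\|u\|_\omega^2+\|f\|_\omega^2\big)\,dt .
\end{multline}
\end{lemma}

\begin{proof}
Put $X=\|u(s)\|$, $Y=\max_{\bar I}\|u\|$ and $Z=h\int_I\|f\|_\Omega^2\,dt$. For $t\in\bar I$, the energy identity reads
\begin{equation}\label{Energy}
\|u(t)\|^2+2\int_s^t\cE_{t'}(u,u)\,dt'=X^2+J(t),
\end{equation}
where
\[
|J(t)|\le2QhY^2+2YZ^{1/2}\le2\eta Y^2+Z/\eta .
\]
Thus $Y^2\le2X^2+2Z/\eta$. If $Z\ge\eta^2X^2$, then $Y^2\le CZ$ and \eqref{OneStep} holds. It also holds if $\|u(s+h)\|^2\le(1-\eta)X^2$. So we assume that both of these inequalities fail. Then $X>0$, $Y^2\le3X^2$ and $|J|\le7\eta X^2$. From \eqref{Energy} and (A2) we get
\begin{equation}\label{Slow}
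\int_I\|u\|_V^2\,dt\le4\Lambda\eta X^2,\qquad\|u(t)\|^2\ge(1-15\eta)X^2\ge\tfrac12X^2\quad(t\in I).
\end{equation}

Choose $t_*\in I$ with $\|u(t_*)\|_V^2\le4\Lambda\eta X^2/h$. Testing the equation with $u(t_*)$ gives, for $t\in I$,
\begin{align*}
|(u(t)-u(t_*),u(t_*))|&\le\Lambda\|u(t_*)\|_V\int_I\|u\|_V\,dt'+(Z^{1/2}+QhY)Y\\
&\le(4\Lambda^2+4)\eta X^2\le\tfrac14X^2 .
\end{align*}
Let $\chi\in C_c^\infty(I)$ satisfy $\int\chi=1$, $0\le\chi\le2/h$ and $|\chi'|\le C/h^2$. Put $\bar u=\int\chi u\,dt$. The last two displays show that $(\bar u,u(t_*))\ge X^2/4$. Together with \eqref{Slow}, this gives
\[
\|\bar u\|\ge X/7,\qquad\|\bar u\|_V\le Ch^{-1/2}X .
\]

By \eqref{OnOmega}, $L_0\bar u=\int(\chi'u-\chi qu+\chi f)\,dt$ in $\omega$. Since $Q\le1/h$,
\[
\cD(\bar u)^2\le Ch^{-3}\int_I\big(\|u\|_\omega^2+\|f\|_\omega^2\big)\,dt .
\]
Apply \eqref{UCV} to $\bar u$ with $N=C_3h^{-1/(2\beta)}$, where $C_3$ is so large that the last term of \eqref{UCV} is at most $X/14$. We obtain $X\le14e^{CN}\cD(\bar u)$. As $\|u(s+h)\|^2\le3X^2$, inequality \eqref{OneStep} follows.
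\end{proof}

Summing this lemma gives an inequality in which the source outside $\omega$ carries a small factor. It will serve in place of a Carleman estimate.

\begin{theorem}\label{ThmCarleman}
Let $\alpha=1$ and $1/2<\beta<1$, and assume {\rm(A1)--(A3)}. There are $c,C>0$ such that, if
\[
0<\tau\le c\min\big\{(1+Q)^{-1},\,T^{2\beta/(2\beta-1)}\big\},
\]
then every weak solution of \eqref{Eq} satisfies
\begin{equation}\label{Carleman}
\|u(T)\|^2\le C\tau\|f\|_{L^2(\Omega_T)}^2+e^{C\tau^{-1/(2\beta)}}\Big(\|u\|_{L^2(\omega_T)}^2+\|f\|_{L^2(\omega_T)}^2\Big).
\end{equation}
\end{theorem}

\begin{proof}
Let $C_4$ be the constant in \eqref{OneStep}, and put $h_j=(\eta j/C_4)^{-2\beta}$ for $j\ge1$. Then
\[
e^{C_4h_j^{-1/(2\beta)}}=e^{\eta j}\le(1-\eta)^{-j}.
\]
Let $j_0$ be the least index with $h_{j_0}\le\tau$. It is comparable to $\tau^{-1/(2\beta)}$. Since $2\beta>1$,
\[
\sum_{j\ge j_0}h_j\le C\tau^{(2\beta-1)/(2\beta)} .
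\]
If $c$ is small, this sum is at most $T$, and $2(1+Q)h_j\le\eta$ for $j\ge j_0$.

Define $t_{j_0}=T$ and $t_{j+1}=t_j-h_j$. Apply \eqref{OneStep} on $(t_{j+1},t_j)$, multiply by $(1-\eta)^{j-j_0}$, and sum over $j\ge j_0$. The terms containing $\|u(t_j)\|^2$ telescope, and $(1-\eta)^j\|u(t_j)\|^2\to0$. Therefore
\[
\|u(T)\|^2\le C_4\tau\|f\|_{L^2(\Omega_T)}^2+(1-\eta)^{-j_0}\Big(\|u\|_{L^2(\omega_T)}^2+\|f\|_{L^2(\omega_T)}^2\Big),
\]
which gives \eqref{Carleman}.
\end{proof}

\begin{theorem}\label{ThmObs}
Under the assumptions of Theorem \ref{ThmCarleman}, there is $C$ such that the following holds with
\[
C_{\rm obs}=\exp\Big(C\big(1+T^{-1/(2\beta-1)}+Q^{1/(2\beta)}\big)\Big).
\]
\begin{enumerate}
\item If $f=0$, then $\|u(T)\|\le C_{\rm obs}\|u\|_{L^2(\omega_T)}$.
\item For every $u_0\in L_e^2(\Omega)$ there is a source $f$, vanishing outside $\omega_T$, such that $\|f\|_{L^2(\omega_T)}\le C_{\rm obs}\|u_0\|$ and $u(T)=0$.
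\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is \eqref{Carleman} with the largest admissible $\tau$.

For part (2), let $p$ solve $-\partial_tp+Lp+qp=0$ with an arbitrary final value $p(T)\in L^2_e(\Omega)$. After reversing time, part (1) gives $\|p(0)\|\le C_{\rm obs}\|p\|_{L^2(\omega_T)}$. So $p|_{\omega_T}\mapsto-(u_0,p(0))$ is a well-defined linear functional on a subspace of $L^2(\omega_T)$, of norm at most $C_{\rm obs}\|u_0\|$. Let $f\in L^2(\omega_T)$ represent it with the same norm. Then
\[
(u(T),p(T))=(u_0,p(0))+\int_0^T(f,p)\,dt=0
\]
for every choice of $p(T)$.
\end{proof}

\begin{remark}
The restrictions on the orders agree with the known negative results. See \cite{BH,Koenig} for $\beta\le1/2$ and \cite{LZ} for $\alpha<1$.
\end{remark}

\section{Inverse source problems}\label{SecInv}

We return to the full range $0<\alpha\le1$, $0<\beta<1$. As in the monitoring model of \cite{JPY}, the observation takes place away from the source. Here, however, the source is not assumed to have a product form or a sign.

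\begin{problem}\label{Prob}
Let $u$ solve \eqref{Eq} with $u_0=0$ and with a source $f\in L^2(\Omega_T)$ that vanishes in $\omega_T$. Determine $f$ from the restriction of $u$ to $\omega_T$.
\end{problem}

\subsection{Uniqueness and logarithmic stability}

\begin{theorem}\label{ThmSource}
Assume {\rm(A1)--(A3)}, and let $u$ and $f$ be as in Problem \ref{Prob}.
\begin{enumerate}
\item If $u=0$ in $\omega_T$, then $f=0$.
\item Suppose that $k$ does not depend on $t$ and $q=0$. If $\|f\|_{L^2(\Omega_T)}\le M_0$ and $\|u\|_{L^2(\omega_T)}\le\delta$, where $M_0,\delta>0$, then
\begin{equation}\label{LogStab}
\|g_{2\alpha}*f\|_{L^2(0,T;V')}\le CM_0\big(\log(e+M_0/\delta)\big)^{-\beta},
\end{equation}
with $C$ independent of $f$, $M_0$ and $\delta$.
\end{enumerate}
\end{theorem}

In particular, both factors of a nonzero source $\rho(t)g(x)$ are determined, up to the obvious multiplicative constant.

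\begin{proof}
(1) Test the equation with $\varphi\in C_c^\infty(\omega)$ and use \eqref{OnOmega}. For almost every $t$ we find $u(t)=L_0u(t)=0$ in $\omega$. By Theorem \ref{ThmUC}(1), $u=0$, and then $f=0$.

(2) Let $v\in V$ with $Lv\in L^2(\Omega)$. By (A2) and \eqref{UCV},
\[
\|v\|_V^2\le\Lambda\|Lv\|_\Omega\|v\|\le\Lambda\|Lv\|_\Omega\big(e^{CN}\cD(v)+CN^{-\beta}\|v\|_V\big).
\]
Young's inequality gives, with a new constant,
\begin{equation}\label{UCL}
\|v\|_V\le e^{CN}\cD(v)+CN^{-\beta}\|Lv\|_\Omega,\qquad N\ge1 .
\end{equation}

Put $w=g_\alpha*u\in L^2(0,T;V)$. Convolving the equation with $g_\alpha$ yields
\begin{equation}\label{Integrated}
Lw=g_\alpha*f-u .
\end{equation}
By \eqref{Apriori}, $\|Lw\|_{L^2(\Omega_T)}\le CM_0$. In $\omega$ we have $L_0w=-u$, so $\cD(w(\cdot))$ has norm at most $C\delta$ in $L^2(0,T)$. Apply \eqref{UCL} to $w(t)$ and integrate in time. This gives $\|w\|_{L^2(0,T;V)}\le e^{CN}\delta+CN^{-\beta}M_0$. Convolving \eqref{Integrated} once more gives $g_{2\alpha}*f=w+L(g_\alpha*w)$. Hence
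\begin{equation}\label{NForm}
\|g_{2\alpha}*f\|_{L^2(0,T;V')}\le e^{C_5N}\delta+C_5N^{-\beta}M_0,\qquad N\ge1 .
\end{equation}
If $N=(2C_5)^{-1}\log(M_0/\delta)$ is at least $1$, this choice proves \eqref{LogStab}. Otherwise $M_0/\delta$ is bounded, and \eqref{LogStab} is trivial.
\end{proof}

\subsection{Lipschitz stability}

\begin{theorem}\label{ThmLip}
Assume {\rm(A1)--(A3)}, with $k$ independent of $t$. Let $g\in L_e^2(\Omega)$ vanish in $\omega$.
\begin{enumerate}
\item Let $0<\alpha\le1$, $0<\beta<1$, $q=0$ and $u_0=0$. Let $f=\rho(t)g(x)$ with $\rho\in C^1([0,T])$ and $\rho(T)\ne0$. Then
\[
\|g\|\le C\big(\|Lu(T)\|_\Omega+\|u\|_{L^2(\omega_T)}\big).
\]
\item Let $\alpha=1$, $1/2<\beta<1$ and $q=q(x)$. Let $f=\rho(x,t)g(x)$ with $\rho\in C^1([0,T];L^\infty(\Omega))$ and $|\rho(\cdot,T)|\ge\rho_0>0$. Then, for every $u_0\in L_e^2(\Omega)$,
\[
\|g\|\le C\big(\|(L+q)u(T)\|_\Omega+\|\partial_tu\|_{L^2(\omega\times(T/2,T))}\big).
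\]
\end{enumerate}
The constants do not depend on $g$ or $u_0$.
\end{theorem}

\begin{proof}
In both parts, $L$ is a positive self-adjoint operator in $L_e^2(\Omega)$ with form domain $V$ and compact resolvent.

(1) The eigenfunction expansion, as in \cite{SY,JPY}, gives
\[
u(T)=\int_0^T(T-s)^{\alpha-1}E_{\alpha,\alpha}\big(-(T-s)^\alpha L\big)\rho(s)g\,ds ,
\]
where $E_{\alpha,\gamma}$ is the Mittag-Leffler function. Integration by parts yields $Lu(T)=\rho(T)g-\Psi(L)g$, where
\[
\Psi(\lambda)=\rho(0)E_{\alpha,1}(-\lambda T^\alpha)+\int_0^TE_{\alpha,1}\big(-\lambda(T-s)^\alpha\big)\rho'(s)\,ds .
\]
The function $E_{\alpha,1}(-z)$ decreases from $1$ to $0$ on $[0,\infty)$. So $\Psi$ is bounded and tends to $0$ at infinity. By the spectral theorem, $\|\Psi(L)g\|\le\frac12|\rho(T)|\,\|g\|+C\|g\|_{V'}$. Hence
\[
\|g\|\le C\|Lu(T)\|_\Omega+C\|g\|_{V'}.
\]
Since $g_{2\alpha}*\rho\not\equiv0$, estimate \eqref{NForm} gives $\|g\|_{V'}\le Ce^{CN}\|u\|_{L^2(\omega_T)}+CN^{-\beta}\|g\|$. The last term is absorbed by fixing $N$ large.

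(2) With $H=L+q$, Duhamel's formula gives
\[
\partial_tu(t)=-He^{-tH}u_0+e^{-tH}f(0)+\int_0^te^{-(t-s)H}\partial_sf(s)\,ds,\qquad t>0.
\]
Thus $z=\partial_tu$ is a weak solution on $(T/2,T)$ with the source $g\,\partial_t\rho$, which vanishes in $\omega$. Moreover $\rho(\cdot,T)g=z(T)+Hu(T)$. By Theorem \ref{ThmCarleman} on $(T/2,T)$, for all small $\tau$,
\[
\|z(T)\|^2\le C\tau T\|\partial_t\rho\|_\infty^2\|g\|^2+C_\tau\|z\|_{L^2(\omega\times(T/2,T))}^2 .
\]
Fix $\tau$ so that the coefficient of $\|g\|^2$ is at most $\rho_0^2/4$. The assertion then follows from $\rho_0\|g\|\le\|z(T)\|+\|Hu(T)\|_\Omega$.
\end{proof}

\subsection{Sharpness}

\begin{theorem}\label{ThmSharp}
Let $k(t,x,y)=K(x-y)$ and $q=0$.
\begin{enumerate}
\item Assume {\rm(A1)} and $\Omega\setminus\overline\omega\ne\emptyset$. Then $e^{CN}$ in \eqref{UC} cannot be replaced by $e^{o(N)}$. Moreover, for all large $N$ there is a source $f_N$ as in Problem \ref{Prob} whose solution $u_N$ satisfies
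\[
\|f_N\|_{L^2(\Omega_T)}\le1,\quad\|u_N\|_{L^2(\omega_T)}\le e^{-cN},\quad\|g_{2\alpha}*f_N\|_{L^2(0,T;V')}\ge cN^{-\beta}.
\]
Thus the modulus of continuity in \eqref{LogStab} is optimal.
\item Let $\eps>0$, and fix a Gevrey class of order greater than one. There are an even density $a$ in this class with $1\le a\le1+\eps$, a ball $\omega\subset\Omega$ and a nonzero $w\in C_c^\infty(\Omega)$ such that $w=L_0w=0$ in $\omega$. For this density, uniqueness fails in Problem \ref{Prob}.
\end{enumerate}
\end{theorem}

\begin{proof}
For $w\in C_c^\infty(\Omega)$, the function $tw(x)$ solves \eqref{Eq} with $u_0=0$ and the source
\begin{equation}\label{Separated}
f=g_{2-\alpha}(t)w+tL_0w\quad\text{in }\Omega_T.
\end{equation}
If $x$ is outside the support of $w$, then $L_0w(x)=-\int K(x-y)w(y)\,dy$.

(1) Assume that $0\in\Omega\setminus\overline\omega$, and take $\chi\in C_c^\infty(\Omega\setminus\overline\omega)$ equal to $1$ near $0$. Put
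\[
w_N(y)=N^{n/4}\chi(y)e^{-N|y|^2}\cos Ny_1 .
\]
Up to an exponentially small error, $\hat w_N$ is a sum of two Gaussians of width $\sqrt N$ centered at $\pm Ne_1$. Hence $\|\Pi_{2N}w_N\|\ge c$, and $\|w_N\|_{H^s}$ is comparable to $N^s$ for $0\le s\le2$.

Let $x\in\omega$. Write the cosine as a sum of two exponentials in $\int K(x-y)w_N(y)\,dy$, and move $y_1$ to $y_1\pm i\delta\tilde\chi(y)$. Here $\delta>0$ is small, and $0\le\tilde\chi\le1$ is a cutoff that equals $1$ near $0$ and is supported where $\chi=1$. The deformation is allowed, uniformly in $x$, because $K$ is analytic away from the origin. On the new contour the exponentials have modulus
\[
\exp\big(-N(|y|^2+\delta\tilde\chi-\delta^2\tilde\chi^2)\big)\le e^{-cN}.
\]
So $\cD(w_N)\le\|L_0w_N\|_\omega\le Ce^{-cN}$, which proves the first assertion.

Let $\tilde f_N$ be the source \eqref{Separated} with $w=w_N$, set equal to zero in $\omega_T$. This modification has norm at most $Ce^{-cN}$ in $L^2(\Omega_T)$. By \eqref{Apriori}, the corresponding solution has norm at most $Ce^{-cN}$ in $L^2(\omega_T)$. Also $\|\tilde f_N\|_{L^2(\Omega_T)}\le CN^{2\beta}$. Finally $\|Lw_N\|_{V'}\ge\Lambda^{-1}\|w_N\|_V$, so
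\[
\|g_{2\alpha}*\tilde f_N\|_{L^2(0,T;V')}\ge c\|Lw_N\|_{V'}-C\ge cN^\beta
\]
for large $N$. Take $f_N=\tilde f_N/(CN^{2\beta})$.

(2) Take two distinct points $p,p'\in\Omega$, and coordinates in which $p'-p$ is parallel to $e_1$. Let $0\le\chi\le1$ be an even function on $\mathcal S^{n-1}$ in the given Gevrey class, equal to $1$ near $\pm e_1$ and supported in small caps around these points. Put
\[
a(\theta)=1+\chi(\theta)\big(|\theta_1|^{-n-2\beta}-1\big).
\]
Then $1\le a\le1+\eps$ if the caps are small enough. In a double cone around the first axis we have $K(h)=|h_1|^{-n-2\beta}$. Let $\omega,\omega'\subset\Omega$ be small disjoint balls around $p,p'$ such that $\omega-\omega'$ lies in this cone. Let $w=\partial_2\varphi$ with $0\ne\varphi\in C_c^\infty(\omega')$. For $x\in\omega$,
\[
L_0w(x)=-\int|x_1-y_1|^{-n-2\beta}\,\partial_2\varphi(y)\,dy=0 .
\]
The source \eqref{Separated} and its solution $tw$ both vanish in $\omega_T$. The source is not zero, because the solution is not.
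\end{proof}

\begin{remark}
Part (2) shows that the two-sided bounds on $a$ assumed in \cite{JPY} for the temporal factor do not suffice for a general source. We do not know what happens for quasianalytic densities that are not analytic, or for analytic kernels that violate (A3).
\end{remark}

\appendix
\section{Two technical lemmas in one variable}

\subsection{Fractional derivatives of high order}

\begin{lemma}\label{LemFP}
Let $0<|\sigma|<2$, let $M\ge4$ be even, and let $F\in H^j(\R)$ for all $j$. Then, with $C=C(\sigma)$,
\[
\Big|\int_1^\infty\frac{F(t)+F(-t)}{t^{1+\sigma+M}}\,dt\Big|\le\frac{C}{(M-2)!}\big||D|^{M+\sigma}F(0)\big|+C\sum_{j=0}^{M+3}\frac1{j!}\sup_{[-1,1]}|F^{(j)}| .
\]
\end{lemma}

\begin{proof}
The number $p=M+\sigma$ is not an even integer. The convolution kernel of $|D|^p$ is $c_p$ times the finite part of $|t|^{-1-p}$, where $c_p=-\pi^{-1}\Gamma(1+p)\sin(\pi p/2)$; see \cite[Chapter II]{GS}. Put $F_e(t)=F(t)+F(-t)$, and let $S$ be its Taylor polynomial of degree $M+2$ at $0$. Then
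\[
\frac{|D|^pF(0)}{c_p}=\int_1^\infty\frac{F_e(t)}{t^{1+p}}\,dt+\int_0^1\frac{F_e(t)-S(t)}{t^{1+p}}\,dt+\sum_{\substack{0\le j\le M+2\\ j\ \mathrm{even}}}\frac{2F^{(j)}(0)}{j!\,(j-p)} .
\]
This holds for Schwartz functions, and for our $F$ by density. We have $|c_p|\ge\pi^{-1}|\sin(\pi\sigma/2)|\,(M-2)!$, and $|j-p|\ge\min\{|\sigma|,2-|\sigma|\}$ for even $j$. Since $1+p<M+3$, Taylor's formula bounds the integral over $(0,1)$ by $2\sup_{[-1,1]}|F^{(M+3)}|/(M+3)!$. The lemma follows.
\end{proof}

\subsection{Approximation of a Gaussian by high powers}

\begin{lemma}\label{LemPoly}
There are absolute constants $c_*\in(0,1]$, $C_*\ge1$ and $C$ with the following property. Let $|\sigma|<2$ and $1\le t_0\le3$, let $m$ be an integer, and let $1\le\lambda\le c_*m$. Then there are numbers $p_j$ with $\sum_j|p_j|\le C_*^m$ such that
\[
\Big\|e^{-\lambda(t-t_0)^2}-\sum_{j=m}^{101m}p_j\,t^{-1-\sigma-2j}\Big\|_{L^2(1,\infty)}\le Ce^{-\lambda}.
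\]
\end{lemma}

\begin{proof}
Put $y=t^{-2}$ and $y_1=10^{-4}$. We have $e^{-\lambda(t-t_0)^2}=t^{-1-\sigma}W(y)$, where
\[
W(y)=y^{-(1+\sigma)/2}\exp\big(-\lambda(y^{-1/2}-t_0)^2\big).
\]
This function is holomorphic for $|y-1|<1$, and $|W|\le Ce^{C\lambda}$ for $|y-1|\le1-y_1/2$. Let $S$ be its Taylor polynomial of degree $m$ at $y=1$. If $c_*$ is small enough, Cauchy's estimates give
\begin{align*}
|W-S|&\le Ce^{C\lambda}\Big(\frac{1-y_1}{1-y_1/2}\Big)^m\le Ce^{-\lambda}&&\text{on }[y_1,1],\\
|S|&\le Ce^{C\lambda}(1-y_1/2)^{-m}\le Ce^m&&\text{on }[0,1].
\end{align*}
They also show that the absolute values of the coefficients of $S$, in powers of $y$, sum to at most $C^m$.

Next let
\[
I(y)=\sum_{j=m}^{100m}\binom{100m}{j}y^j(1-y)^{100m-j}.
\]
This is the probability of at least $m$ successes in $100m$ independent trials with success probability $y$. So $0\le I\le1$ on $[0,1]$. The union bound and the exponential Chebyshev inequality give
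\begin{align*}
I(y)&\le(100ey)^m&&\text{on }[0,1],\\
1-I(y)&\le e^m(1-y+y/e)^{100m}\le e^{-m}&&\text{on }[1/25,1].
\end{align*}
The absolute values of the coefficients of $I$ sum to at most $3^{100m}$. Define the $p_j$ by $S(y)I(y)=\sum_jp_jy^j$. Only the degrees from $m$ to $101m$ occur, and $\sum_j|p_j|\le C_*^m$.

The error of the approximation is
\[
e^{-\lambda(t-t_0)^2}(1-I)+t^{-1-\sigma}(W-S)I .
\]
For $1\le t\le5$ we use $1-I\le e^{-m}$, and for $5\le t\le100$ we use $e^{-\lambda(t-t_0)^2}\le e^{-4\lambda}$. Together with the bound on $W-S$, this shows that the error is at most $Ce^{-\lambda}$ on $[1,100]$. On $(100,\infty)$, the Gaussian has $L^2$ norm at most $Ce^{-\lambda}$, and
\[
t^{-1-\sigma}|S|\,I\le Ct\,e^m(100e/t^2)^m\le Ce^{-2m}\,t\,(100/t)^{2m}.
\]
The last function has $L^2$ norm at most $Ce^{-2m}\le Ce^{-\lambda}$ on $(100,\infty)$.
\end{proof}

\end{document}
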